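\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\def\rmlabel{\upshape({\itshape \roman*\,})}
\def\alabel{\upshape({\itshape \alph*\,})}
\let\eps=\varepsilon
\let\rho=\varrho
\let\phi=\varphi
\let\emptyset=\varnothing
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\QQ{\mathbb Q}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cW{\mathcal W}

\begin{document}

\title[Ringel's conjecture for minor-closed families]{Ringel's conjecture for minor-closed families of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Packings, decompositions, minor-closed families, graph labellings}
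\subjclass[2020]{05C70 (primary), 05C51, 05C78 (secondary)}

\begin{abstract}
Confirming a conjecture of Ringel, Montgomery, Pokrovskiy, and Sudakov proved that every large tree with $m$ edges decomposes $K_{2m+1}$. We extend this from trees to connected graphs from any non-trivial minor-closed family, with no restriction on the maximum degree, provided that a positive proportion of the vertices are leaves or have boundedly many twins. In particular, the conclusion holds for all large planar triangulations and all large connected outerplanar graphs. The decompositions are cyclic, and for cyclic decompositions the condition on twins cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ \emph{decomposes} a graph $H$ if the edge set of $H$ can be partitioned into copies of $G$. If $G$ has $m$ edges and some copy of $G$ on the vertex set $\ZZ_{2m+1}$ has the property that its $2m+1$ translates partition the edges of $K_{2m+1}$, then $G$ decomposes $K_{2m+1}$ \emph{cyclically}. Much of the work on packing large sparse graphs goes back to the tree packing conjecture of Gy\'arf\'as and to the following conjecture of Ringel~\cite{Ri}, whose cyclic version is attributed to Kotzig (see~\cite{Ro}).

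\begin{conj}\label{ringel}
Every tree with $m$ edges decomposes $K_{2m+1}$.
\end{conj}

For trees of bounded degree, B\"ottcher, Hladk\'y, Piguet, and Taraz~\cite{BHPT} proved approximate versions of both conjectures. Messuti, R\"odl, and Schacht~\cite{MRS} showed that in this result the trees may be replaced by graphs from any non-trivial minor-closed family: such graphs pack into $K_{(1+o(1))n}$ if they have bounded degree, at most $n$ vertices each, and at most $\binom n2$ edges in total. This raises the two problems of allowing large degrees and of covering every edge.

Approximate packings are now known for all graphs of bounded degree~\cite{KKOT} and for graphs of bounded degeneracy with maximum degree at most $cn/\log n$~\cite{ABHP}. Perfect packings were obtained for trees of bounded degree~\cite{JKKO} and, under the degree bound $cn/\log n$, for degenerate graphs with many leaves~\cite{ABCT} or with many bare paths and some vertices of odd degree~\cite{ABCHPT}. Both problems were overcome at once in the solution of Conjecture~\ref{ringel} for large $m$ by Montgomery, Pokrovskiy, and Sudakov~\cite{MPS} and, in the non-cyclic form, by Keevash and Staden~\cite{KS}.

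\begin{thm}[Montgomery, Pokrovskiy, and Sudakov]\label{mps}
For sufficiently large $m$, every tree with $m$ edges decomposes $K_{2m+1}$ cyclically.
\end{thm}

Cyclic decompositions have also been constructed for many special families of graphs (see~\cite{EV}). However, the perfect packing theorems listed above rely on leaves or bare paths, and they do not apply to a planar triangulation. We carry out the step from trees to minor-closed families for Theorem~\ref{mps}. Two vertices are \emph{twins} if they have the same neighbourhood, and a \emph{leaf} is a vertex of degree one.

\begin{thm}\label{mcg}
For every $\eps>0$ and $t\in\NN$ there exists $m_0$ such that the following holds. If $G$ is a graph with $m\geq m_0$ edges and without isolated vertices or isolated edges such that
\begin{enumerate}[label=\alabel]
\item\label{it:sub} $G$ contains no subdivision of $K_t$, and
\item\label{it:twin} at least $\eps v(G)$ vertices are leaves or have fewer than $t$ twins,
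\end{enumerate}
then $G$ decomposes $K_{2m+1}$ cyclically.
\end{thm}

No bound on the maximum degree is assumed. For every non-trivial minor-closed family there is some $t$ for which all its members satisfy~\ref{it:sub}. Moreover, a vertex of degree at least $s$ with $t$ twins yields a copy of $K_{s,t}$. Since outerplanar graphs contain no $K_{2,3}$, and graphs on a fixed surface contain no $K_{3,t}$ for some $t$, we obtain the following.

\begin{cor}\label{cor}
In each of the following classes, all but finitely many connected graphs $G$ decompose $K_{2e(G)+1}$ cyclically:
\begin{enumerate}[label=\rmlabel]
\item the $K_{2,t}$-free graphs from a non-trivial minor-closed family, for any fixed $t$, and in particular trees and outerplanar graphs;
\item the graphs on a fixed surface with at most $(1-\eps)v(G)$ vertices of degree two, for any fixed $\eps>0$, and in particular triangulations and $3$-connected planar graphs.
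\end{enumerate}
\end{cor}

The assumptions of Theorem~\ref{mcg} are preserved under disjoint unions. Hence the same graphs decompose $K_n$ for every $n\equiv1\pmod{2m}$. Similarly, if $F_1,\dots,F_k$ satisfy the assumptions and have $m\geq m_0$ edges in total, then $2m+1$ copies of each $F_i$ pack perfectly into $K_{2m+1}$. Unlike~\cite{MRS}, we do not treat arbitrary sequences of graphs. Our proof does not use Theorem~\ref{mps} and so it includes a new proof of that theorem.

Assumption~\ref{it:twin} cannot be omitted from Theorem~\ref{mcg}.

\begin{prop}\label{counter}
There are infinitely many connected graphs $G$ of bounded treewidth that do not decompose $K_{2e(G)+1}$ cyclically.
\end{prop}

We do not know whether~\ref{it:twin} is needed for decompositions that are not required to be cyclic. In particular, we do not settle the case of planar graphs in which almost all vertices have degree two and many twins.

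\section{Main technical result}

We use assumption~\ref{it:sub} only through the following property.

\begin{dfn}
For $d\in\NN$, a graph $G$ is \emph{$d$-sparse} if for every $U\subseteq V(G)$
\begin{enumerate}[label=\rmlabel]
\item $U$ spans at most $d|U|$ edges, and
\item there are at most $d|U|$ different non-empty sets $N(v)\cap U$ with $v\notin U$.
\end{enumerate}
\end{dfn}

It is well known that graphs without a subdivision of $K_t$ are $d$-sparse for some $d=d(t)$ (see, e.g.,~\cite{GHO}), and we recall the argument. By a theorem of Mader~\cite{Ma} there is an integer $c=c(t)$ such that every such graph $J$ has at most $c\,v(J)$ edges. Given $U$, assign to as many vertices $v\notin U$ as possible a pair from $N(v)\cap U$, using no pair twice. These pairs form a graph $J$ on $U$, and $G$ contains a subdivision of $J$. Hence $J$ has at most $c|U|$ edges and is $2c$-degenerate, so it has at most $4^c|U|$ non-empty cliques. If no pair is assigned to $v$, then $N(v)\cap U$ is a clique of $J$. Therefore $d=c+4^c$ suffices.

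\begin{thm}\label{main}
For every $\eps>0$ and $d\in\NN$ there exists $m_0$ such that the following holds. Let $G$ be a $d$-sparse graph with $m\geq m_0$ edges and without isolated vertices or isolated edges. If $G$ contains a matching of size at least $\eps m$ or has at least $\eps m$ leaves, then $G$ decomposes $K_{2m+1}$ cyclically.
\end{thm}

To deduce Theorem~\ref{mcg}, suppose that $G$ has fewer than $\eps'm$ leaves and that a maximal matching has fewer than $\eps'm$ edges. The vertices outside this matching form an independent set, so they fall into at most $2d\eps'm$ classes of twins. Thus at most $(3+2dt)\eps'm$ vertices are leaves or have fewer than $t$ twins. Since $v(G)\geq m/d$, this contradicts~\ref{it:twin} if $\eps'=\eps'(\eps,t)$ is small. Consequently, Theorem~\ref{main} applies with $\eps'$.

In Section~\ref{sec:proof} we split Theorem~\ref{main} into two lemmas. Section~\ref{sec:tools} collects some tools, and Section~\ref{sec:patterns} provides the approximate packing result on which both lemmas rest. The lemmas are proved in Sections~\ref{sec:matching} and~\ref{sec:leaves}, and Proposition~\ref{counter} is proved in Section~\ref{sec:twins}.

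\section{Proof of the main result}\label{sec:proof}

We identify $\ZZ_{2m+1}$ with the integers in $[-m,m]$ and write $\|x\|$ for the absolute value of the representative of $x$.

\begin{dfn}
Let $G$ have $m$ edges and let $U\subseteq V(G)$. Given an injective map $\phi\colon U\to\ZZ_{2m+1}$, we call $\phi(v)$ the \emph{label} of $v$ and $\|\phi(u)-\phi(v)\|$ the \emph{length} of an edge $uv$ of $G[U]$. The labelling $\phi$ is \emph{rainbow} if these lengths are distinct.
\end{dfn}

A rainbow labelling of the whole of $G$ uses every length in $[m]$ exactly once. This is Rosa's notion of a \emph{$\rho$-labelling}~\cite{Ro}, and its existence is clearly equivalent to that of a cyclic decomposition of $K_{2m+1}$.

\begin{lem}\label{l1}
For every $\eps>0$ and $d\in\NN$ and all sufficiently large $m$, every $d$-sparse graph with $m$ edges, at most $3m/2$ vertices, and a matching of size at least $\eps m$ has a rainbow labelling.
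\end{lem}

\begin{lem}\label{l2}
For every $\eps>0$ and $d\in\NN$ there exists $\mu>0$ such that for all sufficiently large $m$, every $d$-sparse graph with $m$ edges, no isolated vertices, at least $\eps m$ leaves, and no matching of size at least $\mu m$ has a rainbow labelling.
\end{lem}

\subsection{Proof of Theorem~\ref{main}}
Let $\mu$ be given by Lemma~\ref{l2}. Every component of $G$ has at least two edges, whence $v(G)\leq 3m/2$. If $G$ has a matching of size at least $\min\{\eps,\mu\}m$, then we apply Lemma~\ref{l1}. Otherwise $G$ satisfies the assumptions of Lemma~\ref{l2}.\qed

\subsection{Conventions}
We write $a\ll b$ if $a$ is chosen sufficiently small in terms of $b$ and of all constants chosen earlier. Asymptotic notation refers to $m\to\infty$, with all other parameters fixed.

The degrees of $G$ add up to $2m$. Hence, among any $\lceil2/\alpha\rceil$ disjoint intervals there is one such that the vertices whose degree lies in it have degree sum at most $\alpha m$. We call such an interval an \emph{$\alpha$-gap}. Thus we can always find an $\alpha$-gap whose ends are as far apart as we wish. The ends depend on $G$, but they come from a finite list that does not.

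\section{Matchings, orderings, and differences}\label{sec:tools}

We shall use Kahn's fractional version~\cite[Theorem~1.2]{Ka} of the theorem of Frankl, R\"odl, and Pippenger. A \emph{fractional matching} of a hypergraph assigns non-negative weights to the edges such that the \emph{load} of every vertex, i.e., the total weight of the edges containing it, is at most one.

\begin{thm}[Kahn]\label{kahn}
For every $k\in\NN$ and $\gamma>0$ there exists $\alpha>0$ such that the following holds. Suppose that a hypergraph with edges of size at most $k$ has a fractional matching of total weight $w$, in which the edges containing any two given vertices have total weight at most $\alpha$. Then it has a matching of size at least $(1-\gamma)w$.
\end{thm}

Our absorbers will be arranged according to the following graph from~\cite[Lemma~10.7]{Mo}.

\begin{thm}[Montgomery]\label{template}
For every sufficiently large $z$ there is a bipartite graph of maximum degree at most $100$ with vertex classes $X_0$ and $Y_0\cup Z_0$, where $|X_0|=3z$ and $Y_0$, $Z_0$ are disjoint sets of size $2z$, such that for every $Z'\subseteq Z_0$ of size $z$ there is a perfect matching between $X_0$ and $Y_0\cup Z'$.
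\end{thm}

The next two observations serve to label the vertices of large degree.

\begin{lem}\label{order}
Any vertices $u_1,\dots,u_n$ of a $d$-sparse graph can be reordered such that each of them has at most $4d$ earlier neighbours and each $u_j$ is among the first $2j$ vertices.
\end{lem}

\begin{proof}
We fill the positions from the last to the first. When $i$ vertices remain, more than $i/2$ of them have at most $4d$ remaining neighbours. Among those we put the one with the largest index into position $i$.
\end{proof}

\begin{lem}\label{spread}
Suppose that some vertices receive random labels $\phi(v)$ from an abelian group one after another, such that given the past every label has probability at most $1/M$. Let $\cP$ be a multiset of ordered pairs of distinct such vertices, in which every vertex occurs at most $\Delta$ times. Then with positive probability every group element equals $\phi(a)-\phi(a')$ for at most $(|\cP|\Delta+|\cP|^2/M)^{1/2}$ pairs $(a,a')\in\cP$.
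\end{lem}

\begin{proof}
Consider two pairs from $\cP$ and the last of their vertices to be labelled. In at most $|\cP|\Delta$ cases this vertex belongs to both pairs. In all other cases the two differences agree with probability at most $1/M$. So the expected sum of the squared multiplicities of the differences is at most $|\cP|\Delta+|\cP|^2/M$.
\end{proof}

\section{Packing patterns}\label{sec:patterns}

\subsection{Outline}
We will label $G$ in small pieces. The labels and lengths required by a piece are affine functions of a few free variables, and we would like to choose these variables for almost all pieces at once by means of Theorem~\ref{kahn}. Vertices of linear degree, which we call \emph{hubs}, prevent a direct application: the label of a neighbour of a hub determines the length of the edge between them, and this creates large codegrees. We therefore give the hubs the labels $L,L^2,\dots,L^h$. Every subset of these numbers almost tiles the integers, which allows us to attach to a label, in advance, all the lengths that it needs towards the hubs.

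We work in two settings simultaneously. In the \emph{two-sided} setting, $\Gamma=\ZZ_{2m+1}$, $\Sigma=\{1,-1\}$, and $\|x\|$ is as above. In the \emph{one-sided} setting, which is needed only in Section~\ref{sec:leaves}, $\Gamma=\ZZ_m$ is identified with $[m]$, $\Sigma=\{1\}$, and $\|x\|=x$. In both settings a \emph{resource} is either a label from $\Gamma$ or a length from $[m]$, where labels and lengths count as different objects.

A \emph{form} is an expression $a_1y_1+\dots+a_ny_n+b$ with $b\in\Gamma$ and integers $|a_j|\leq2$, at least one of which is $\pm1$. Its \emph{linear part} is the integer vector $(a_1,\dots,a_n)$. Under a uniformly random \emph{substitution} $y\in\Gamma^n$ a form is uniformly distributed. The linear parts of two forms are either equal up to sign or linearly independent over $\QQ$.

\begin{dfn}
Given $k$, $L$, and $h$, a \emph{pattern} consists of at most $k$ variables, a non-empty list of \emph{label forms} $P$, each with a \emph{type} $S(P)\subseteq[h]$, and a list of \emph{length forms} $Q$. A substitution $y$ \emph{uses} the labels $P(y)$, the lengths $\|Q(y)\|$, and the lengths $\|P(y)-L^j\|$ for $j\in S(P)$. The number of these expressions is the \emph{size} of the pattern. We require that the size is at most $k$, that the label forms are distinct, and that no two of the forms $Q$ and $P-L^j$ agree up to sign.

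An element $g\in\Gamma$ is an \emph{offset} of the pattern if for two different entries $F$, $F'$ among its label and length forms, $F-F'$ or $F+F'$ is the constant $g$ or $-g$.
\end{dfn}

Note that the forms $P-L^j$ play no role in the definition of offsets. To \emph{pack} some patterns into a set $\cR$ of resources means to choose a substitution for each of them such that only resources from $\cR$ are used and none is used twice.

\begin{lem}\label{pack}
For all $k,r\in\NN$ and $\gamma\in(0,1)$ there exists $L\geq 10$ such that for every $h\geq0$ there exists $\delta_*>0$ for which the following holds in both settings, if $m$ is sufficiently large. Let $p_1,p_2\geq\gamma$, and let $e_i$ and $n_{i,S}$, for $i\in[r]$ and $S\subseteq[h]$ with $|S|\leq k$, be non-negative integers with
\begin{equation}\label{budget}
\sum_ie_i+\sum_{i,S}|S|n_{i,S}\leq(1-p_1-p_2-\gamma)m,
\qquad
\sum_{i,S}n_{i,S}\leq(1-p_1-p_2-\gamma)|\Gamma|.
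\end{equation}
Then there are disjoint sets of resources $\cW_1,\cW_2,\cR_1,\dots,\cR_r$ with the following properties.
\begin{enumerate}[label=\alabel]
\item\label{it:res} For $a\in\{1,2\}$ the set $\cW_a$ contains $(p_a\pm\gamma)m$ lengths. If any $u$ resources of $\cW_a$ are forbidden, then for every pattern of size $j$ a proportion of at least $p_a^j-\gamma-2ju/m$ of the substitutions use $j$ distinct resources from $\cW_a$ that are not forbidden.
\item\label{it:nib} Let $i\in[r]$ and consider any family of patterns with altogether at most $e_i$ length forms and at most $n_{i,S}$ label forms of each type $S$. If every $g\in\Gamma$ is an offset of at most $\delta_*m$ of the patterns, then all but at most $\gamma m$ of them can be packed into $\cR_i$.

Moreover, if for each pattern at most $k$ further forms in its variables are \emph{tracked}, then we can ensure that every $g\in\Gamma$ is the value of a tracked form for at most $\lceil\sqrt m\rceil$ packed patterns.
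\end{enumerate}
\end{lem}

It is important that the family in~\ref{it:nib} may be chosen after the sets $\cR_i$.

\subsection{Proof of Lemma~\ref{pack}}
Let $L\geq 10k^2/\gamma$ be a multiple of $k!$, and choose an integer $B$ and $\delta_*$ with $\delta_*\ll1/B\ll L^{-h-1}$. We will use that a non-zero linear function with bounded integer coefficients takes any given value in $\Gamma$ with probability $O(1/m)$. Likewise, two such functions that are independent over $\QQ$ take a given pair of values with probability $O(1/m^2)$, as one sees by fixing all variables except two with a non-zero minor.

\subsubsection{Tiles}
Let $S=\{j_1,\dots,j_s\}\subseteq[h]$ with $1\leq s\leq k$. For $x\in\ZZ$ let $x_0,\dots,x_h$ be the digits of $x\bmod L^{h+1}$ in base $L$. As in the construction of perfect codes (cf.~\cite{GW}), we put $f(x)=\sum_{a=1}^s a\,x_{j_a}\bmod s$ and
\[
A_S=\{x\in\ZZ\colon f(x)=0\text{ and }x_j\neq0\text{ for all }j\in S\}.
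\]
For $x\in A_S$ we have $f(x-L^{j_a})=-a$. Hence the numbers $x-L^j$ with $x\in A_S$ and $j\in S$ are all distinct. The set $A_S$ is periodic and has density $\alpha_S\geq1/s-s/L\geq(1-\gamma/4)/s$.

\subsubsection{Random roles}
Set $q_i=e_i/m+1/B$ and $q_{i,S}=n_{i,S}/|\Gamma|+1/B$. We split $[m]$ into intervals of length $B$, the last one possibly shorter, and call them \emph{blocks}. A block $I$ owns the lengths in $I$ and the labels $x$ with $\|x\|\in I$. Independently for each block we carry out at most one of the following actions.
\begin{itemize}
\item With probability $p_a$, all its resources get the role $\cW_a$.
\item With probability $q_i$, all its lengths get the role $i$.
\item With probability $|\Sigma|q_{i,S}/\alpha_S$, where $S\neq\emptyset$, we choose $\sigma\in\Sigma$ and $b\in[L^{h+1}]$ uniformly, and the labels $x\in\sigma I$ with $x+b\in A_S$ get the role $(i,S)$.
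\end{itemize}
These probabilities add up to at most one by the first inequality in~\eqref{budget}. Afterwards, every label of the block that has no role yet gets the role $(i,\emptyset)$ with a probability chosen such that the overall probability of this role is $q_{i,\emptyset}$. This is possible by the second inequality in~\eqref{budget}.

Every label owned by a block now has role $(i,S)$ with probability exactly $q_{i,S}$. We call a label $x\in\sigma I$ of role $(i,S)$ \emph{defective} if $x-L^j\notin\sigma I$ for some $j\in S$. There are at most $L^h$ such labels per block, and so at most $\gamma m/10$ in total. If $x$ is not defective, then we \emph{attach} the lengths $\|x-L^j\|$ with $j\in S$ to it. Attached lengths have no role, and no length is attached twice. Let $\cW_a$ be the set of resources with that role. Let $\cR_i$ consist of the lengths of role $i$, the labels with a role $(i,S)$, and the lengths attached to those labels.

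A \emph{system} is a list of at most $2k$ affine functions in at most $2k$ variables, with non-zero linear parts and integer coefficients of absolute value at most $6$, together with a role for each function. Its \emph{density} is the proportion of substitutions for which every value, read as a label or a length as specified, has the prescribed role. The choices for one block affect the density by $O(1/m)$, and there are $m^{O(1)}$ systems. By McDiarmid's inequality~\cite{McD} we may therefore fix an outcome in which every density is within $m^{-1/4}$ of its expectation. In particular, each role is held by the expected number of labels or lengths up to an error $o(m)$.

Any $j$ resources owned by blocks all lie in $\cW_a$ with probability at least $p_a^j$. For a pattern, only a proportion $O(1/m)$ of the substitutions use a resource twice or produce a value owned by no block, and a proportion of at most $2ju/m$ use a forbidden resource. This proves~\ref{it:res}.

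Call two functions \emph{tied} if their sum or difference is a constant in $[-B,B]$. If they are not tied, then their values belong to the same block with probability $O(1/m)$. Consequently,
\begin{equation}\label{quasi}
\parbox{0.82\textwidth}{a system without tied functions has density $\prod q+o(1)$, where the product runs over the probabilities of the prescribed roles.}
\end{equation}

\subsubsection{The fractional matching}
Consider a family as in~\ref{it:nib}, and note that it has at most $3m$ members. Below, $C$ denotes constants that depend only on $k$, $h$, and $B$. We first discard the at most $(2B+1)\delta_*m$ patterns with an offset in $[-B,B]$. To a label form $P$ we prescribe the role $(i,S(P))$, and to a length form the role $i$. We write $q_F\geq1/B$ for the probability of the role prescribed to $F$.

Define a hypergraph whose vertices are the patterns and the resources. For a pattern $X$ with $n$ variables, every substitution that respects the prescribed roles yields an edge. This edge consists of $X$ and the resources given by its label and length forms, and it receives the weight
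\[
|\Gamma|^{-n}\prod_{F}q_F^{-1}\leq B^k|\Gamma|^{-n}.
\]
By~\eqref{quasi} every pattern has load $1+o(1)$.

The edges containing a given pattern and a given resource have weight $O(1/m)$. Now fix two resources. Two forms of a pattern with independent linear parts take these two values with probability $O(1/m^2)$. If their linear parts agree up to sign, then the probability is at most $2/m$, and it vanishes unless the pattern has one of at most four specific offsets. Hence the edges containing both resources have weight at most $C\delta_*+o(1)$.

Next we estimate the load $\ell(\omega)$ of the resources $\omega$, where for the moment we count an edge once for every form that produces $\omega$. Fix a role. Let $M$ be the number of resources with this role and let $n^*$ be the number of pairs $(X,F)$ for which it is prescribed to the form $F$ of the pattern $X$. The choice of $q_i$ and $q_{i,S}$ ensures $n^*\leq M$. Summing over the resources with this role, we have $\sum\ell(\omega)=n^*+o(m)$, and we claim that
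\begin{equation}\label{second}
\sum\ell(\omega)^2\leq (n^*)^2/M+C\delta_*m+o(m).
\end{equation}

The left-hand side is a sum over two pairs $(X,F)$, $(X',F')$ and over the substitutions $y$, $y'$ with $F(y)=\sigma F'(y')$. Here $\sigma=1$ for a role of labels, while $\sigma$ runs through $\Sigma$ for a role of lengths. We solve this equation for a variable that has coefficient $\pm1$ in $F'$. The label and length forms of $X$ and $X'$ other than $F'$ then constitute a system. The solution space of the corresponding homogeneous equation over $\QQ$ projects onto all $y$ and onto all $y'$, so two forms from the same side are not tied. A form $E$ of $X$ and a form $E'$ of $X'$ can be tied only if their linear parts are proportional to those of $F$ and $F'$, respectively. In this case $E=\pm(F+g)$ and $E'=\pm(F'+g')$, where $g$ is zero or an offset of $X$, $g'$ is an offset of $X'$, and $g-\sigma g'\in[-B,B]$.

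For a given $X$ this happens for at most $C\delta_*m$ patterns $X'$. Any two pairs contribute at most $2B^{2k}/m$, so all such pairs contribute at most $C\delta_*m$. By~\eqref{quasi}, any other two pairs contribute $(1+o(1))/(q_F|\Gamma|)$ for each $\sigma$, that is, $(1+o(1))/M$ altogether. This proves~\eqref{second}.

It follows that $\sum(\ell(\omega)-n^*/M)^2\leq C\delta_*m+o(m)$. There are at most $2^h+1$ relevant roles, so by the Cauchy--Schwarz inequality the amounts by which the loads exceed one add up to at most $C\sqrt{\delta_*}\,m$. We delete the edges in which two forms give the same resource, which have total weight $O(1)$, and then decrease weights until all loads are at most one. The total weight of the resulting fractional matching falls short of the original number of patterns by at most $\gamma m/10$.

Finally, we add the elements of $\Gamma\times[\lceil\sqrt m\rceil]$ as new vertices. We extend the edge given by a substitution $y$ by one new vertex $(T(y),j_T)$ for every tracked form $T$, and we split its weight evenly among all choices of the indices $j_T$. Every new vertex has load $O(1/\sqrt m)$. Theorem~\ref{kahn}, applied with $2k+1$ and $\gamma/10$, yields a matching that covers all but at most $\gamma m/2$ patterns. After deleting the edges that contain a defective label we obtain the required packing.\qed

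\section{Graphs with a large matching}\label{sec:matching}

\subsection{Outline}
We set aside some isolated pieces of $G$ of two kinds: \emph{absorbers} and \emph{spare edges}. After labelling the vertices of large degree, we label the rest of $G$ in boundedly many rounds, as in the proof of the blow-up lemma by R\"odl and Ruci\'nski~\cite{RR}. Each absorber then obtains a list of lengths and is placed in such a way that it can use any single length from its list without changing the other resources that it uses. The spare edges pick up all unused lengths outside the lists, and Theorem~\ref{template} distributes the remaining lengths among the absorbers.

This scheme of distributive absorption is due to Montgomery~\cite{Mo} and was applied to trees in~\cite{MPS}. The absorbers there are made of leaves or bare paths, whereas ours work for arbitrary neighbourhoods. A further difficulty is caused by the differences between the labels of hubs. If both ends of an edge are adjacent to the hubs $w$ and $w'$, then this edge cannot have length $\|\phi(w)-\phi(w')\|$. We deal with these lengths first.

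\subsection{The differences between hubs}
A \emph{cherry} in a graph is a walk $i,j,i'$, where $i=i'$ is allowed. It has one or two edges, and its \emph{ends} form the multiset $\{i,i'\}$.

\begin{lem}\label{cherry}
The edges of every graph can be partitioned into cherries no two of which have the same ends.
\end{lem}

\begin{proof}
Let $v$ be a vertex of minimum positive degree, with neighbours $u_1,\dots,u_n$. For $a=1,\dots,n-1$ we choose a neighbour $v_a\neq v$ of $u_a$ such that the vertices $v_a$ are distinct and the edges $u_av_a$ are distinct. There are at least $n-1$ candidates, and each $b<a$ excludes at most one of them, namely $v_b$ if $v_b\neq u_a$ and $u_b$ otherwise. We take the cherries $v,u_a,v_a$ and $v,u_n,v$, delete their edges, and apply induction. Since $v$ has become isolated, it is not an end of any later cherry.
\end{proof}

\begin{lem}\label{start}
Let $L\geq10$ and $h$ be fixed and let $m$ be large. Let $H=\{w_1,\dots,w_h\}\subseteq V(G)$ and suppose that $G-H$ contains an induced matching of $h^2$ edges $uv$, all with the same pair $(N(u)\cap H,N(v)\cap H)$. Then $H$ together with some vertices of this matching has a rainbow labelling with $\phi(w_j)=L^j$ that uses all lengths $L^i-L^j$ with $1\leq j<i\leq h$.
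\end{lem}

\begin{proof}
Let $S_1$ and $S_2$ be the index sets of $N(u)\cap H$ and $N(v)\cap H$. All labels and differences below are combinations of boundedly many powers of $L$ with coefficients of absolute value at most $2$. Hence they agree up to sign only if they do so as polynomials in $L$. The edges inside $H$ have distinct lengths, and it remains to treat the pairs $\{i,j\}$ for which $w_iw_j$ is not an edge.

If $\{i,j\}\not\subseteq S_1\cap S_2$, then we may name the indices such that $i\notin S_1$ or $j\notin S_2$. We take a new edge $uv$ of the matching and a new exponent $n>h$, and we set $\phi(u)=L^n$ and $\phi(v)=L^n-L^i+L^j$. The edge $uv$ has the desired length. The edges $uw_l$ and $vw_{l'}$ could have equal length only for $l=i$ and $l'=j$, and one of these two edges is absent. No other edge involves $L^n$.

The remaining pairs form a graph on $S_1\cap S_2$, to which we apply Lemma~\ref{cherry}. For every cherry $i,j,i'$ we take the vertex $u$ of a new edge of the matching and set $\phi(u)=L^i+L^{i'}-L^j$. The edges from $u$ to $w_i$ and $w_{i'}$ have precisely the lengths that correspond to the edges of the cherry. Any other edge $uw_l$ has the difference $L^i+L^{i'}-L^j-L^l$, in which nothing cancels. Its positive part determines the cherry, so these differences are distinct. If two of them added up to zero, then the middle vertex of either cherry would be an end of the other. The cherries would then be different and share an edge, which is impossible.
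\end{proof}

\subsection{Absorbers}\label{sec:abs}
Let $U\subseteq V(G)$ contain the hubs $w_1,\dots,w_h$. The \emph{type} of a vertex $v$ is $\{j\colon vw_j\in E(G)\}$. The \emph{star} of a vertex $v\notin U$ consists of $v$ and its neighbours outside~$U$.

\begin{dfn}
An \emph{absorber of order $n$} is the union of the stars of $1+n(2s+1)$ vertices, called its \emph{centres}, which all have the same neighbours in $U$ and exactly $s\geq1$ neighbours outside $U$, and whose stars are disjoint and not joined by any edge. Its \emph{anchors} are the vertices outside it that have a neighbour in it.
\end{dfn}

Suppose that the anchors have distinct labels in $\ZZ_{2m+1}$, where $\phi(w_j)=L^j$, and that lengths $c_1,\dots,c_n$ are given. The \emph{critical values} of the absorber are the elements
\[
c_i+\psi-\psi',\qquad c_i-c_{i'}+\psi-\psi',\qquad (c_i-c_{i'})/2
\]
of $\ZZ_{2m+1}$, where $i\neq i'$ and each of $\psi$, $\psi'$ is zero or the label of an anchor.

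\begin{lem}\label{absorber}
Suppose that no critical value is zero and that $k$ is large in terms of the number of edges meeting the absorber. Then there is a pattern with the following properties.
\begin{enumerate}[label=\alabel]
\item\label{it:a1} It has a label form of the right type for every vertex of the absorber, and a length form for all but one of the edges that meet the absorber and avoid the hubs.
\item\label{it:a2} For every substitution and every $i\in[n]$ the absorber can be labelled so that its vertices and the edges meeting it use exactly the resources used by the substitution and, in addition, the length $c_i$.
\item\label{it:a3} Up to sign, every offset is a critical value, the label of a non-hub anchor, or the difference of the labels of two distinct non-hub anchors.
\end{enumerate}
\end{lem}

\begin{proof}
We name the centres $u_p^i$ and $v_p^i$ for $i\in[n]$ and $0\leq p\leq s$, where $u_0^i=u_0$ is the same vertex for all $i$. For distinct $p,q\in\{0,\dots,s\}$ we name the other vertices $a_{pq}^i$ and $b_{pq}^i$, in such a way that $a_{pq}^i$ lies in the star of $u_p^i$ and $b_{pq}^i$ lies in the star of $v_q^i$. Again $a_{0q}^i=a_{0q}$ does not depend on $i$.

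The variables are $\tau$, the $x_p^i$, and the $t_{pq}^i$ for $(p,q)\neq(0,1)$, where $x_0^i=x_0$ and $t_{0q}^i=t_{0q}$ do not depend on $i$. We put $\theta_i=2\tau+c_i$ and define the label forms by
\[
u_p^i\mapsto x_p^i,\qquad v_p^i\mapsto x_p^i+\theta_i,\qquad
a_{pq}^i\mapsto x_p^i-t_{pq}^i,\qquad b_{pq}^i\mapsto x_q^i-t_{pq}^i
\]
for $(p,q)\neq(0,1)$, and by
\[
a_{01}\mapsto x_0+2\tau,\qquad b_{01}^i\mapsto x_1^i+\theta_i/2,
\]
where $\theta_i/2=\tau+c_i/2$. The length forms are the resulting differences along all edges that meet the absorber and avoid the hubs, with the exception of $u_0a_{01}$. This gives~\ref{it:a1}.

For~\ref{it:a2} we fix $i$ and exchange the labels of $u_p^i$ and $v_p^i$ for all $p$. As all centres have the same neighbours in $U$, the lengths of the edges to $U$ are only permuted. For $(p,q)\neq(0,1)$ the edges $u_p^ia_{pq}^i$ and $v_q^ib_{pq}^i$ exchange their differences $t_{pq}^i$ and $t_{pq}^i+\theta_i$. The difference along $v_1^ib_{01}^i$ changes from $\theta_i/2$ to $-\theta_i/2$, so its length is preserved. The edge $u_0a_{01}$ gets the difference $\theta_i-2\tau=c_i$, and no other edge is affected.

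It remains to compare the forms. The differences along the edges inside the absorber, other than $u_0a_{01}$, are up to sign among
\begin{gather*}
t_{pq}^i,\qquad t_{pq}^i+\theta_i,\qquad \theta_i/2,\\
t_{pq}^i-t_{pq'}^i,\qquad t_{pq}^i-t_{p'q}^i,\qquad t_{0q}+2\tau,\qquad t_{p1}^i+\theta_i/2.
\end{gather*}
Here the second row accounts for possible edges between two neighbours of a centre. All of these are forms, and none involves a variable $x_p^i$. An edge to an anchor has the same linear part as its end in the absorber. Hence linear parts coincide up to sign only within the following groups:
\begin{itemize}
\item the forms $t_{0q}+2\tau$ and $t_{0q}+\theta_i$, $i\in[n]$, for a fixed $q$;
\item the forms $\theta_i/2$, $i\in[n]$;
\item the vertices $a_{01}$ and $v_0^i$, $i\in[n]$, and their edges to anchors;
\item any other single vertex and its edges to anchors.
\end{itemize}
Within a group, two forms that do not belong to the same vertex differ up to sign by a critical value. Two edges from one vertex to anchors differ by the difference of the labels of these anchors, and such an edge differs from the vertex by the label of the anchor. This shows both that we have defined a pattern and that~\ref{it:a3} holds.
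\end{proof}

\subsection{Proof of Lemma~\ref{l1}}
We work in the two-sided setting. Choose constants
\[
1/K\ll\eta\ll\zeta\ll1/K_1\ll\eps,1/d
\]
such that $K_1$ and $K$ are integers and $(K_1,K]$ is an $(\eps/10)$-gap. Set $k=2K^2$ and $r=K^2+K+2$, choose $\gamma\ll1/K$, and let $L$ be given by Lemma~\ref{pack}. Then choose $\delta\ll\delta_1\ll\gamma$ such that $(\delta m,\delta_1m]$ is a $\gamma$-gap. The \emph{hubs} are the vertices $w_1,\dots,w_h$ of degree greater than $\delta_1m$. Since $h\leq2/\delta_1$, we may assume that $\delta^{1/4}$ is smaller than the constant $\delta_*$ from Lemma~\ref{pack}. We put
\[
z=\lfloor(\zeta-\gamma^{1/3})m\rfloor\qquad\text{and}\qquad T=\lfloor\eta m\rfloor.
\]

\subsubsection{The pieces}
Let $U_0$ be the set of vertices of degree greater than $K$, so $|U_0|\leq2m/K$. Call a vertex \emph{tame} if its degree is at most $K_1$ and it has no neighbour with degree in $(K_1,K]$. At most $\eps m/5$ vertices are not tame, so there is a matching of at least $\eps m/2$ edges with tame ends. From it we greedily select a set $M$ of at least $\eps m/(8K_1^3)$ edges that have pairwise distance at least four in the subgraph induced by the vertices of degree at most $K_1$.

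By the pigeonhole principle, $M$ contains $h^2$ edges as in Lemma~\ref{start}. Let $V_0$ be the set labelled by that lemma and put $U=U_0\cup V_0$. We choose $T$ other edges of $M$ as \emph{spare edges}. Let $e^*$ be the number of edges of $G$ that have an end in a spare edge, so that $T\leq e^*\leq2K_1T$, and set
\[
y=2z+e^*-\lfloor T/2\rfloor\in[2z,3z].
\]

Take the graph from Theorem~\ref{template}. We call the vertices of $Y_0$ and $y-2z$ vertices of $Z_0$ the \emph{$Y$-slots}, we call $z$ further vertices of $Z_0$ the \emph{$Z$-slots}, and we delete the rest of $Z_0$. Then
\begin{equation}\label{robust}
\parbox{0.82\textwidth}{$X_0$ has a perfect matching to every set of $3z$ slots that contains all $Y$-slots.}
\end{equation}
For every vertex of $X_0$ we choose an absorber whose order is the degree of this vertex. Each centre is taken from a new edge of $M$, so that all stars are disjoint and not joined by any edge. To see that this is possible, note that an absorber has at most $301K_1$ centres, and hence half of $M$ always remains unused. The candidates fall into at most $K_1(d|U_0|+1)\leq3dK_1m/K$ classes according to their neighbours in $U$ and their degree. Since $1/K\ll1/K_1$, some class is large enough.

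The \emph{pieces} are the absorbers, the spare edges, and the single vertices that belong neither to one of these nor to $U$. Every piece has at most $K$ neighbours outside it, and no edge joins two different absorbers or spare edges. We distribute the single vertices among the \emph{rounds} $1,\dots,r-1$ in such a way that two of them are in different rounds whenever they are adjacent or both adjacent to a common piece. This can be done greedily. The absorbers form round $r$.

We shall label $U$ first, then the rounds in order, and finally the spare edges. The \emph{anchors} of a piece are its neighbours that come earlier in this order. For absorbers this agrees with Section~\ref{sec:abs}. Once the anchors of a single vertex are labelled, its pattern has one label form $x$, whose type is the type of the vertex, and a length form $x-\phi(a)$ for every non-hub anchor $a$.

Let $e_i$ and $n_{i,S}$ be the numbers of length forms and of label forms of type $S$ in round~$i$, where for $i=r$ we refer to Lemma~\ref{absorber}\,\ref{it:a1}. These numbers do not depend on the labels. Set $p_1=y/m+\eta/10$ and $p_2=\zeta$. Then
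\[
\sum_ie_i+\sum_{i,S}|S|n_{i,S}\leq m-3z-e^*
\qquad\text{and}\qquad
(p_1+p_2)m\leq3z+e^*-\eta m/3.
\]
Together with $v(G)\leq3m/2$ this implies~\eqref{budget}. Let $\cW_1,\cW_2,\cR_1,\dots,\cR_r$ be given by Lemma~\ref{pack}.

\subsubsection{The vertices of large degree}
We enumerate $U$ starting with $V_0$ and reorder it by Lemma~\ref{order}. The set $V_1$ of the first $\min\{2|V_0|,|U|\}$ vertices contains $V_0$ and has size at most $6h^2$. We extend the labelling of $V_0$ greedily to a rainbow labelling of $V_1$.

Each further vertex of $U$ has at most $4d$ earlier neighbours. We choose its label uniformly among those for which the label and the new lengths are distinct unused resources of $\cW_1$. At most $(d+1)|U|\leq 6dm/K$ resources are in use. Hence, by Lemma~\ref{pack}\,\ref{it:res}, there are always at least $\zeta^{4d+1}m$ choices.

A non-hub is \emph{spoilt} if it lies in $V_1$, if its degree exceeds $\delta m$, or if it is placed in $\cW_2$ during one of the rounds. At present, at most $\gamma m+6h^2\delta m\leq2\gamma m$ pieces have a spoilt anchor. For $g\in\Gamma$ let $\nu(g)$ be the number of triples $(X,a,a')$, where $X$ is a piece and $a$, $a'$ are distinct labelled anchors of $X$ that are neither hubs nor spoilt and satisfy $\phi(a)-\phi(a')=g$. By Lemma~\ref{spread}, with $|\cP|\leq2K^2m$ and $\Delta=2K\delta m$, we can label $U$ such that $\nu(g)\leq\delta^{1/3}m$ for all $g$. In what follows we maintain
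\begin{equation}\label{nu}
\nu(g)\leq2\delta^{1/3}m\qquad\text{for all }g\in\Gamma.
\end{equation}
Moreover, since labels are distinct, for every $g$ at most $\delta m$ pieces have an unspoilt non-hub anchor with label $g$.

\subsubsection{The rounds}
Consider a round $i<r$ and the vertices in it that have no spoilt anchor. By the last two observations, every $g$ is an offset of at most $\delta^{1/4}m$ of their patterns. For such a vertex $v$ we track the forms $x-\phi(a)$ for the at most $K^2$ labelled vertices $a$ that are anchors of a common piece with $v$. Lemma~\ref{pack}\,\ref{it:nib} packs all but $\gamma m$ of the patterns into $\cR_i$. We withdraw the $O(1)$ substitutions that use a resource already used on $V_1$.

All vertices of the round that are still unlabelled are placed one by one on unused resources of $\cW_2$, and they become spoilt. Each round increases $\nu(g)$ by at most $2K\lceil\sqrt m\rceil$, so~\eqref{nu} remains valid.

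If $b_i$ pieces are placed in $\cW_2$ during the first $i$ rounds, then $b_i\leq(K+1)b_{i-1}+4\gamma m$. The same will hold for $i=r$. As $\gamma\ll1/K$, it follows that up to the end of round $r$
\begin{equation}\label{few}
\parbox{0.82\textwidth}{at most $\sqrt\gamma m$ resources of $\cW_2$ are used, and at most $\sqrt\gamma m$ pieces have a spoilt anchor.}
\end{equation}
Since $\zeta^k>\gamma+2k\sqrt\gamma$, Lemma~\ref{pack}\,\ref{it:res} shows that the placements in $\cW_2$ are always possible.

Before round $r$ we assign distinct unused lengths to the slots, one slot at a time. The $Y$-slots receive lengths from $\cW_1$ and the $Z$-slots receive lengths from $\cW_2$. By the choice of $p_1$ and $z$ there are always at least $\gamma m$ candidates. The lengths $c_1,\dots,c_n$ of an absorber are those of the adjacent slots. Each step determines $O(1)$ new critical values, and each of them is an injective function of the chosen length. At any time only $O(\sqrt m)$ elements of $\Gamma$ have occurred $\sqrt m$ times or more as a critical value. We choose the length such that the new critical values avoid these elements and zero. In the end no critical value is zero, and every element is a critical value of $O(\sqrt m)$ absorbers. Let $Y$ and $Z$ be the sets of lengths assigned to the two kinds of slots. We still regard these lengths as unused.

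Lemma~\ref{absorber} now provides a pattern for every absorber. By part~\ref{it:a3} of that lemma, every $g$ is an offset for at most $\delta^{1/4}m$ absorbers without a spoilt anchor. So we can treat round $r$ like the earlier rounds. This yields a substitution for every absorber, such that no resource is used twice and no length from $Y$ is used. The choice of a labelling from Lemma~\ref{absorber}\,\ref{it:a2} is postponed. It does not affect the spare edges, which have no neighbours in absorbers.

\subsubsection{The spare edges}
At this point exactly $3z+e^*$ lengths are unused. By~\eqref{few} they include all but at most $\sqrt\gamma m$ lengths of $Y\cup Z$. Hence at most
\[
3z+e^*-y-z+\sqrt\gamma m\leq 2T/3
\]
unused lengths lie outside $Y\cup Z$. We cover them one at a time.

Let $c$ be such a length. By Lemma~\ref{start} it is not a difference of the labels of two hubs. Therefore, by~\eqref{nu} and~\eqref{few}, at most $(\sqrt\gamma+2\delta^{1/3}+2h\delta)m<T/3$ spare edges have two anchors whose labels differ by $c$. We pick an unlabelled spare edge $uv$ without this property. The label forms $x$ and $x+c$ for $u$ and $v$, together with the differences along the edges from $u$ and $v$ to their anchors, then form a pattern of size at most $2K_1+2$.

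We apply Lemma~\ref{pack}\,\ref{it:res} to $\cW_2$, forbidding all used resources and all lengths outside $Z$. These are at most $5K_1\eta m$ resources, and $\eta\ll\zeta$. Thus we can label $u$ and $v$ such that $uv$ has length $c$ and all other new lengths lie in $Z$. When all these lengths $c$ are covered, we label the remaining spare edges in the same way, but with two free variables and with all new lengths in $Z$.

\subsubsection{Absorption}
Now exactly $3z$ lengths are unused. They lie in $Y\cup Z$ and include $Y$. By~\eqref{robust} we can match them to the absorbers such that every absorber receives one of its lengths $c_i$. Labelling each absorber accordingly by Lemma~\ref{absorber}\,\ref{it:a2} completes a rainbow labelling of $G$.\qed

\section{Graphs with many leaves}\label{sec:leaves}

Without a large matching, $G$ has a small vertex cover, which we place in a short interval around zero. A few leaves take care of all short lengths. The vertices outside the cover that are not leaves go to the right of this interval. The remaining leaves go to the left, where they can use an arbitrary set of long lengths if these are assigned monotonically. Monotone placements of leaves go back to Rosa's labelling of caterpillars~\cite{Ro}, and a deterministic argument in this spirit is used in~\cite{MPS} for trees that consist almost entirely of leaves.

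\subsection{Proof of Lemma~\ref{l2}}
Let $k=2d+1$ and $r=1$, choose $\gamma\ll\eps,1/d$, and let $L$ be given by Lemma~\ref{pack}. Choose further constants
\[
\mu\ll\beta\ll1/K\ll\delta\ll\delta_1\ll\gamma,1/L
\]
such that $(\delta m,\delta_1m]$ is a $\gamma$-gap. The pair $(\delta,\delta_1)$ comes from a finite list, so $K$, $\beta$, and $\mu$ can be chosen independently of $G$. Set $R=2\lfloor\beta m\rfloor$. All labels will be specified as integers.

Let $C$ be the vertex set of a maximal matching, so $|C|\leq2\mu m$ and $C$ meets every edge. Since $G$ is $d$-sparse, at most $|C|$ vertices outside $C$ have degree greater than $2d$. Let $U$ consist of $C$, these vertices, and all leaves whose neighbour is adjacent to fewer than $K$ leaves outside $C$. Then $|U|\leq\sqrt\mu\,m$. From now on, by a leaf we mean a leaf outside $U$, and we call its neighbour its \emph{parent}. There are at least $\eps m/2$ leaves, and every parent has at least $K$ of them. The other vertices outside $U$ are called \emph{ordinary}.

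Let $v_1$ be a parent with the largest number of leaves. The \emph{hubs} $w_1,\dots,w_h$ are the vertices of degree greater than $\delta_1m$ together with $v_1$, numbered such that $w_h=v_1$. We set $\phi(w_j)=L^j$. Note that $h\leq 2/\delta_1+1$, so $K$ is much larger than $L^h$, and we may assume $\delta^{1/4}\leq\delta_*$.

Let $v_2,v_3,\dots$ be the parents that are not hubs. Let $k_j$ be the number of leaves of $v_j$, put $s_j=k_1+\dots+k_j$, and let $J$ be minimal with $s_J\geq R$. Such a $J$ exists, for if $k_1<R$, then the hubs have fewer than $hR$ leaves. If $J=1$, then we call $R$ of the leaves of $v_1$ \emph{early}. Otherwise all leaves of $v_1,\dots,v_J$ are early. The other leaves are \emph{late}.

For $2\leq j\leq J$, the \emph{level} of $v_j$ is the integer $i$ with $2^i\leq s_{j-1}<2^{i+1}$. Since $K\leq k_j\leq k_1$, it satisfies
\begin{equation}\label{level}
\max\{k_1/2,\,Kj/4\}<2^i<R\qquad\text{and}\qquad s_j<2^{i+2}.
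\end{equation}

\subsubsection{The vertex cover}
We enumerate $U$ starting with the hubs, followed by $v_2,\dots,v_J$. We reorder it by Lemma~\ref{order} and then move the hubs to the front. Now every vertex has at most $D=4d+h$ earlier neighbours, and $v_j$ is among the first $5hj$ vertices for $2\leq j\leq J$. The \emph{target} of such a vertex $v_j$ of level $i$ is the interval $[20\cdot2^i,21\cdot2^i)$. The target of every other non-hub in $U$ is $[-R/2,-1]$.

We label the non-hubs in this order. For the $n$-th vertex of $U$ we choose a label uniformly among those in its target that keep the labelling rainbow and give every new edge a length greater than $2Dn$. These conditions exclude at most
\[
n+2D^2n+D^2+D(4Dn+1)\leq9D^2n
\]
labels. By~\eqref{level} and $\mu\ll\beta$, at least half of the target remains, and in particular at least $K/4$ labels.

Call an ordinary vertex \emph{regular} if all its non-hub neighbours have degree at most $\delta m$. All but at most $\gamma m$ ordinary vertices are regular. We apply Lemma~\ref{spread} in $\ZZ_m$ to the ordered pairs of non-hub neighbours of regular vertices, with $|\cP|\leq4d^2m$, $\Delta=4d\delta m$, and $M=K/4$. So we may assume that for every $g\in\ZZ_m$ at most $\delta^{1/3}m$ regular vertices have two non-hub neighbours whose labels differ by $g$ modulo $m$.

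All labels of $U$ lie in $[-R/2,21R]$, so the edges inside $U$ have length at most $22R$. For every $x$, the edges of length at most $x$ either join two hubs or were created at a step $n<x/(2D)$, and hence there are at most $h^2+x/2$ of them. Consequently, the unused lengths $\ell_1<\ell_2<\dots$ satisfy
\begin{equation}\label{short}
t\leq\ell_t\leq2t+2h^2.
\end{equation}

\subsubsection{The early leaves}
We list first the early leaves of $v_1$ and then the other early leaves by increasing label of the parent. The $t$-th leaf in the list, with parent $v$, receives the label $\phi(v)+\ell_t$. These labels are strictly increasing.

By~\eqref{short}, the early leaves of $v_1$ lie in $(L^h,3\min\{k_1,R\}]$. If the parent has level $i$, then $2^i<t<2^{i+2}$ by~\eqref{level}, and so the leaf lies in $(21\cdot2^i,30\cdot2^i)$. In view of~\eqref{level}, these intervals contain no label of $U$. At this stage all labels lie in $[-R/2,30R]$ and all used lengths are at most $22R$. Moreover, there are at least $R$ early leaves, so every length up to $R$ is used.

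\subsubsection{The ordinary vertices}
We apply Lemma~\ref{pack} in the one-sided setting with $p_1=p_2=\eps/8$. As before, the pattern of an ordinary vertex has one label form $x$, whose type is the type of the vertex, and a length form $x-\phi(a)$ for every non-hub neighbour $a$. At most $(1-\eps/2)m$ edges meet ordinary vertices, and there are at most as many such vertices. Hence~\eqref{budget} holds.

Every $g$ is an offset for at most $(2\delta+2\delta^{1/3})m\leq\delta_*m$ regular vertices. So all but $\gamma m$ of their patterns can be packed into $\cR_1$. We withdraw the at most $51R$ substitutions whose label lies outside $[50R,m-R]$. At most $3\gamma m$ ordinary vertices are left. We place them one by one in $\cW_2$ by Lemma~\ref{pack}\,\ref{it:res}, forbidding the used resources and the labels outside $[50R,m-R]$. This is possible because at most $4k\gamma m$ resources are forbidden.

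For $x\in[50R,m-R]$ and $a\in U$ the integer $x-\phi(a)$ lies in $[29R,m]$. Thus it is the length of the corresponding edge both in the one-sided setting and in $\ZZ_{2m+1}$, and it was not used in the earlier steps. We have obtained a rainbow labelling of all vertices except the late leaves, with labels in $[-R/2,m-R]$.

\subsubsection{The late leaves}
The number of unused lengths equals the number of late leaves, and all these lengths exceed $R$. The parents of late leaves have labels in $[-R/2,L^h]$. We list the late leaves by decreasing label of the parent and assign the unused lengths to them in increasing order. A leaf with parent $v$ and length $\ell$ receives the label $\phi(v)-\ell$.

These labels are strictly decreasing and lie in $[-m-R/2,-R/2)$. So all labels are distinct integers from $[-m-R/2,m-R]$, and therefore they are distinct modulo $2m+1$. Every length is used exactly once.\qed

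\section{Graphs with many twins}\label{sec:twins}

\subsection{Proof of Proposition~\ref{counter}}
For a graph $F$ on $[t]$, let $G_n$ be obtained by identifying a vertex of $F$ with one of the two vertices of degree $n$ in $K_{2,n}$. The graphs $G_n$ have bounded treewidth, and they are connected if $F$ is. The number $N=2e(G_n)+1=4n+2e(F)+1$ is prime for infinitely many $n$. Call $F$ \emph{good} if $G_n$ has a rainbow labelling for at least one such $n$. Almost all graphs are connected, so it suffices to show that the proportion of good graphs on $[t]$ tends to zero as $t\to\infty$.

Suppose that $F$ is good. Since $N$ is prime, after an affine transformation the two vertices of degree $n$ in $K_{2,n}$ have the labels $0$ and $1$. The two edges at any of their $n$ common neighbours then have consecutive lengths. Hence the lengths $c_1<c_2<\dots$ of the edges of $F$ satisfy $c_j\equiv j\pmod2$.

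Let $x_1,\dots,x_t\in\{0,\dots,N-1\}$ be the labels of $F$. We list all $P=\binom t2$ pairs of vertices by increasing length, breaking ties by a fixed rule, and we record the parity of each length. The length of a pair $ij$ is the least positive number among $\pm(x_i-x_j)$ and $N\pm(x_i-x_j)$. So the record is determined by the parities of the $x_i$ and the signs of $O(t^4)$ linear functions of $(x_1,\dots,x_t,N)$. An arrangement of $q$ hyperplanes in $\mathbb R^{t+1}$ has at most $(2q+1)^{t+1}$ faces. Thus there are only $t^{O(t)}$ records, even if $N$ is allowed to vary.

The edges of $F$ form a subsequence of the record whose parities alternate, starting with an odd one. To count these subsequences, we go through the record two entries at a time. Given the earlier choices, it is not possible that taking only the first entry, taking only the second, and taking both are all allowed. Hence there are at most $3^{\lceil P/2\rceil}$ such subsequences. Altogether at most $t^{O(t)}3^{P/2}=o(2^P)$ graphs are good.\qed

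\end{document}
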